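\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\Monitor}{\textnormal{\textsc{Monitor}}}
\newcommand{\Park}{\textnormal{\textsc{Park}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Near-Optimal Deterministic Impartial Selection with Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of $n$ agents rate one another with non-negative weights, and at most $k$ of them are to be selected.
A mechanism is \emph{impartial} if the ratings given by an agent never affect whether that agent is selected.
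It is \emph{$\alpha$-optimal} if the selected agents always receive at least an $\alpha$-fraction of the weight received by the $k$ best agents.
The best known guarantee for deterministic impartial mechanisms is about $k/(2n)$; it requires $k\geq 2\sqrt{n}$ and never exceeds $1/3$.
We give a deterministic impartial mechanism that is $(1-o(1))$-optimal whenever $k/\log n\to\infty$.
Impartiality thus has asymptotically no cost in this range, even without randomization.
We also give the first constant guarantee that holds for arbitrary $n$: it applies to every $k\geq 3$ and tends to $1/2$ as $k$ grows.
Both results are new also for unweighted votes, where the best guarantee for arbitrary $n$ was $1/k$.
\end{abstract}

\section{Introduction}

When a community awards prizes, grants, or committee seats to its own members, those best placed to judge the candidates are often candidates themselves.
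If the highest total ratings win, a member close to the cutoff can gain by rating its rivals poorly.
An \emph{impartial} mechanism removes this incentive by deciding on each member without looking at that member's ratings.

Alon, Fischer, Procaccia, and Tennenholtz~\cite{alon} asked how much is lost by imposing impartiality when $k$ out of $n$ agents are selected.
They measured a mechanism by the worst-case ratio between the votes received by the agents it selects and the votes received by the $k$ best agents.
For unweighted votes, they gave a randomized mechanism whose ratio tends to one as $k$ grows.
They also proved that every deterministic impartial mechanism selecting exactly $k$ agents has ratio zero.

Bjelde, Fischer, and Klimm~\cite{bjelde} showed that this impossibility disappears if the mechanism may select \emph{at most} $k$ agents.
For unweighted votes and $k\geq 2$, they obtained a deterministic guarantee of $1/k$ and an upper bound of $(k-1)/k$.
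Cembrano, Griesbach, and Stahlberg~\cite{cgs} gave the first deterministic guarantee for weighted votes, namely
\begin{equation}\label{eq:previous}
    \frac{\tilde{k}}{k\lceil 2n/\tilde{k}\rceil}
    \qquad\text{provided that}\qquad
    \tilde{k}\coloneqq 2\lfloor k/2\rfloor\geq 2\sqrt{n}.
\end{equation}
They named the gap to the upper bound as the main open problem.
To our knowledge, these bounds have not been improved since; see also~\cite[Section~5]{predictions}.
None of them exceeds $1/3$ for $k\geq 3$, and all of them tend to zero if $k\to\infty$ and $k=o(n)$.

\subsection{Our Contribution}

We close the gap asymptotically whenever $k$ grows faster than $\log n$.
Theorem~\ref{thm:main} provides a deterministic impartial mechanism for weighted votes with guarantee
\[
    1-O\Bigl(\bigl(\tfrac{\log n}{k}\bigr)^{1/8}+k^{-1/14}\Bigr).
\]
In the entire range of~\eqref{eq:previous}, this is $1-O(k^{-1/14})$.
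The mechanism lets each agent estimate its own rank from a sample of competitors whose scores it can compute without using its own votes.
It needs a separate partition of the voters for every candidate, which we construct in Section~\ref{sec:partitions}, and a way to round a sum so that most contributors can determine the result without knowing their own contribution, which we develop in Section~\ref{sec:rounding}.
Section~\ref{sec:selection} combines the two.

In Section~\ref{sec:arbitrary}, we drop all assumptions on $n$.
Theorem~\ref{thm:arbitrary} gives a guarantee of
\[
    \max\bigl\{\tfrac{1}{26},\ \tfrac12-3k^{-1/4}\bigr\}
    \qquad\text{for all } 3\leq k<n.
\]
No constant guarantee valid for all $n$ and all large $k$ was known before, even for unweighted votes.

We do not settle whether the optimal guarantee tends to one as $k\to\infty$ \emph{uniformly} in $n$.
We have also not optimized the constants, and the earlier bounds remain better for some small values of $n$ and $k$.

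\subsection{Related Work}

Impartiality goes back to de Clippel, Moulin, and Tideman~\cite{clippel}, and was brought to selection problems by Holzman and Moulin~\cite{holzman} and Alon et al.~\cite{alon}.
The idea of partitioning the agents and discarding the votes within a part appears in both of the latter works, and overlapping partitions underlie the bound~\eqref{eq:previous}.
Fischer and Klimm~\cite{fischer} found an optimal randomized mechanism for $k=1$, which scans the agents in some order and ignores the vote of the current leader.
Bjelde et al.~\cite{bjelde} ran this scan in two opposite directions.
Section~\ref{sec:arbitrary} uses both of these ideas.

Tamura and Ohseto~\cite{tamura} studied mechanisms that also select agents who would win if their own vote were removed, a principle that we use as well.
It leads to strong deterministic guarantees when each agent casts few votes~\cite{correspondences}.
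In particular, a result of Cembrano, Klimm, and Merino~\cite{constraints} on knapsack constraints gives the ratio $1-(D+1)/k$ if every agent rates at most $D$ others.
We place no such restriction on the votes.
Other work treats weighted votes in peer review~\cite{aziz,kurokawa} and additive guarantees~\cite{caragiannis,deletion}; Olckers and Walsh~\cite{survey} survey the area.

Our tools have relatives in other fields.
The partitions of Section~\ref{sec:partitions} are a variant of the two-source extractors of Chor and Goldreich~\cite{chor}, and they exist by the usual probabilistic argument.
Rounding to a shifted geometric grid to make agents agree on a value is the consensus technique of Goldberg and Hartline~\cite{goldberg}.
They draw the shift at random, whereas we must compute it from the input.
Guessing one's own hidden input, as in a hat puzzle, was used by Aggarwal et al.~\cite{aggarwal} to derandomize auctions, and labelings that take few values under unit perturbations were constructed by Mirzakhani and Vondr\'ak~\cite{mirzakhani}.
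Finally, Section~\ref{sec:arbitrary} breaks ties with the parking process of Konheim and Weiss~\cite{konheim}.

\section{Preliminaries}\label{sec:prelims}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and let $1\leq k<n$.
An instance is a matrix in the set $\calA_n$ of non-negative $n\times n$ matrices with zero diagonal.
Its entry $A_{jl}$ is the weight of the vote of agent $j$ for agent $l$.
The \emph{score} of $l$ is $\sigma(l)=\sum_{j\in[n]}A_{jl}$.
We write $A_{-j}$ for the matrix obtained from $A$ by replacing row $j$ with zeros.

For $x\colon[n]\to\Rp$ and $S\subseteq[n]$, let $x(S)=\sum_{j\in S}x(j)$, and let $\tp_t(x)$ be the sum of the $t$ largest values of $x$.
By averaging,
\begin{equation}\label{eq:top}
    \tp_t(x)\geq\frac{t}{k}\,\tp_k(x)\qquad\text{for } 0\leq t\leq k.
\end{equation}
Pairs of numbers are compared lexicographically.

An \emph{$(n,k)$-selection mechanism} is a function $f\colon\calA_n\to 2^{[n]}$ with $|f(A)|\leq k$ for all $A$.
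In particular, all mechanisms in this paper are deterministic.
The mechanism is \emph{impartial} if, for every agent $j$, whether $j\in f(A)$ is determined by $A_{-j}$.
It is \emph{$\alpha$-optimal} if $\sigma(f(A))\geq\alpha\tp_k(\sigma)$ for all $A\in\calA_n$.

\section{Partition Systems}\label{sec:partitions}

A single fixed partition is of little use to a deterministic mechanism, since all good candidates and all their supporters may lie in the same part.
We therefore give every candidate its own partition of the voters.
For a finite non-empty set $C$ of \emph{cells}, a \emph{partition system} is a family of maps $\pi_l\colon[n]\to C$, one for each candidate $l\in[n]$.
The next lemma gives a system in which any $k$ voters are spread almost evenly over the cells, on average over any $k$ candidates.

\begin{lemma}\label{lem:partitions}
For all $n$, $k$, and $C$, there is a partition system such that
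\[
    \Biggl|\,\sum_{l\in V}\bigl|F\cap\pi_l^{-1}(B_l)\bigr|-|F|\sum_{l\in V}\frac{|B_l|}{|C|}\,\Biggr|
    \leq\Delta\coloneqq\sqrt{k^3\bigl(\ln(n+1)+|C|\bigr)}
\]
for all $V,F\subseteq[n]$ with $|V|,|F|\leq k$ and every choice of sets $B_l\subseteq C$, $l\in V$.
\end{lemma}

\begin{proof}
Draw all values $\pi_l(j)$ independently and uniformly from $C$.
For fixed $V$, $F$, and $(B_l)_{l\in V}$, the first sum is a sum of at most $k^2$ independent indicator variables, and the subtracted term is its mean.
By Hoeffding's inequality~\cite{hoeffding}, the two differ by more than $\Delta$ with probability at most
\[
    2\exp(-2\Delta^2/k^2)=2(n+1)^{-2k}\exp(-2k|C|).
\]
There are at most $(n+1)^k$ choices for each of $V$ and $F$, and at most $2^{k|C|}$ choices for the sets $B_l$.
The probability that any of the inequalities fails is thus at most $2(2/e^2)^{k|C|}<1$.
\end{proof}

The system is fixed once, before any votes are cast, and works for all instances simultaneously.
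The proof shows that almost every system is suitable, but it does not give an explicit one.

\section{Consensus Rounding}\label{sec:rounding}

Suppose that each member of a group holds a weight and sees all weights but its own.
We want an approximation of the total weight that most members can compute \emph{exactly}.
Rounding the total to a fixed grid does not achieve this: if the total lies on a grid point, every contributor sees a value below that point.
Instead, we split the group into blocks and round each block total to a grid whose shift is chosen to avoid all block totals.

\begin{lemma}\label{lem:rounding}
Let $d\in\N$ and $r=9d^4$, and let $I$ be a finite set partitioned into $r$ possibly empty blocks.
There are functions $\psi\colon\Rp^I\to\Rp$ and $\psi_j\colon\Rp^I\to\Rp$ for $j\in I$, where $\psi_j(w)$ does not depend on $w_j$, such that for every $w\in\Rp^I$,
\begin{enumerate}[label=(\roman*)]
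    \item $(1-1/d)\sum_{j\in I}w_j\leq\psi(w)\leq\sum_{j\in I}w_j$, and\label{it:accuracy}
    \item there are a set $E$ of at most $r/d^2$ blocks and a set $H\subseteq I$ with $|H|\leq 189d^9$ such that $\psi_j(w)=\psi(w)$ whenever $j\notin H$ and the block of $j$ is not in $E$.\label{it:consensus}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=3d^2$, so that $r=s^2$, and let $T=2r+2$ and $q=\exp(1/(dT))$.
For a block $g\in[r]$, let $y_g$ be its total weight and $t_g=\lfloor\log_q y_g\rfloor$ its \emph{level}, with $t_g=-\infty$ if $y_g=0$.
The \emph{residue} of a block of finite level is $t_g\bmod T$, and all congruences below are modulo $T$.
As $T$ is even, a level and its residue have the same parity.

We first define $\psi$.
Since there are $r+1$ even residues, one of them is not the residue of any block.
Let $\theta=\theta(t)$ be the smallest such even residue.
Writing $\lfloor x\rfloor_\theta$ for the largest integer that is at most $x$ and congruent to $\theta$, we set
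\[
    \Psi(t)=\sum_{g\colon t_g\neq-\infty}q^{\lfloor t_g\rfloor_{\theta(t)}}
    \qquad\text{and}\qquad
    \psi(w)=\Psi(t).
\]
The term of block $g$ lies between $q^{-T}y_g$ and $y_g$.
Since $q^{-T}=\exp(-1/d)\geq 1-1/d$, this proves~\ref{it:accuracy}.

To define $\psi_j$ for an agent $j$ in block $g$, we let $j$ guess the level of its block, and we evaluate $\Psi$ with $t_g$ replaced by the guess.
Let $y'=y_g-w_j$.
If $y'=0$, the guess is $-\infty$.
Otherwise, let $t'=\lfloor\log_q y'\rfloor$, and write $\{t',t'+1\}=\{u,v\}$ with $u$ even and $v$ odd.
Let $c$ be the number of blocks other than $g$ whose level is congruent to $u-1$ or $u+1$.
The guess is $u$ if $c<s$, and $v$ otherwise.
This rule does not use $w_j$.

We now fix $w$ and define the exceptions.
Let $H$ be the set of agents $j$ with $w_j>(1-1/q)y_g$, where $g$ is the block of $j$.
Each block contains at most $1/(1-1/q)\leq dT+1\leq 21d^5$ of them, so $|H|\leq 189d^9$.
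Let $E_1$ be the set of blocks $g$ such that $t_g$ is even, no other block has the same residue, and at least $s$ blocks have a level congruent to $t_g\pm1$.
Every odd residue is adjacent to two even residues, so $|E_1|\leq 2r/s=2s$.
Let $E_2$ be the set of blocks with a level congruent to $\theta(t)\pm1$ if there are at most $s$ such blocks, and let $E_2=\emptyset$ otherwise.
Then $E=E_1\cup E_2$ has size at most $3s=r/d^2$.

Suppose that $j\notin H$ lies in block $g$ and that $\psi_j(w)\neq\psi(w)$.
It remains to show that $g\in E$.
From $j\notin H$ we get $y_g/q\leq y'\leq y_g$.
If $y'=0$, then $y_g=0$ and the guess would be correct.
Hence $y'>0$ and $t_g\in\{u,v\}$, and the guess is the other element of $\{u,v\}$.

Let $\theta'$ be the smallest even residue that is not the residue of a block other than $g$.
Assume that $u\not\equiv\theta'$.
Then $\Psi$ uses the shift $\theta'$ whether block $g$ has level $u$ or $v$.
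Moreover, $u$ and $v$ are consecutive integers, neither of which is congruent to $\theta'$, so $\lfloor u\rfloor_{\theta'}=\lfloor v\rfloor_{\theta'}$.
This gives $\psi_j(w)=\psi(w)$, a contradiction.
Therefore $u\equiv\theta'$.

If $t_g=u$, then the guess is $v$, so $c\geq s$.
No other block has residue $\theta'$, and hence $g\in E_1$.
If $t_g=v$, then $\theta(t)=\theta'\equiv u$ and the guess is $u$, so $c<s$.
Block $g$ is then one of $c+1\leq s$ blocks with a level congruent to $\theta(t)\pm1$, and hence $g\in E_2$.
\end{proof}

\section{Impartial Selection}\label{sec:selection}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $n,k,d\in\N$ with $400d^8(d^6+\ln n)\leq k<n$.
Then there is an impartial $(n,k)$-selection mechanism that is $(1-8/d)$-optimal.
In particular, for all $k<n$ there is an impartial $(n,k)$-selection mechanism that is $\alpha$-optimal with
\[
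    \alpha=1-O\Bigl(\bigl(\tfrac{\log n}{k}\bigr)^{1/8}+k^{-1/14}\Bigr).
\]
\end{theorem}

The idea is as follows.
Each candidate splits its voters into $d$ classes and gives up the votes of the class that supports it least, which costs at most a $1/d$ fraction of its score.
The remaining score does not depend on the votes of that class, so its members can safely compare themselves to the candidate.
We say that they \emph{monitor} the candidate.
By Lemma~\ref{lem:partitions}, a typical agent monitors about a $1/d$ fraction of the top candidates, and it is selected if slightly fewer than $k/d$ of the candidates it monitors beat it.

The difficulty is that an agent may influence which class is given up.
Lemma~\ref{lem:rounding} ensures that few agents are mistaken about this.
It is equally important that a mistaken agent can only \emph{underestimate} a candidate's score.
Otherwise, errors on the up to $n$ candidates below the cutoff could eliminate all top agents.

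For the rest of this section, let $n$, $k$, and $d$ satisfy the hypothesis of the theorem, and assume that $d\geq 9$.
Let $r=9d^4$ and $C=[d]\times[r]$, and fix a partition system as in Lemma~\ref{lem:partitions}.
For $l\in[n]$ and $i\in[d]$, the $i$-th \emph{class} of $l$ is
\[
    I^l_i=\bigl\{j\in[n]\setminus\{l\}:\pi_l(j)\in\{i\}\times[r]\bigr\}.
\]
The second coordinate of $\pi_l$ divides each class into $r$ blocks.
Given $A\in\calA_n$, we apply Lemma~\ref{lem:rounding} to the weights $w=(A_{jl})_{j\in I^l_i}$ and write $\psi^l_i=\psi(w)$ and $\psi^l_{i,j}=\psi_j(w)$.
Algorithm~\ref{alg:monitor} describes the mechanism.

\begin{algorithm}[t]
    \SetAlgoNoLine
    \KwIn{weight matrix $A\in\calA_n$}
    \KwOut{set $X\subseteq[n]$ with $|X|\leq k$}
    \For{$l\in[n]$}{
        let $i(l)=\argmin_{i\in[d]}(\psi^l_i,i)$ and $\hs(l)=\sum_{i\neq i(l)}\psi^l_i$\;
        \For{$i\in[d]$ and $j\in I^l_i$}{
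            let $\hs_j(l)=\sum_{i'\neq i}\psi^l_{i'}$\;
            declare that $j$ \emph{monitors} $l$ if $(\psi^l_{i,j},i)<(\psi^l_{i'},i')$ for all $i'\neq i$\;
        }
    }
    \For{$j\in[n]$}{
        let $\rho(j)=\bigl|\{l\neq j: j\text{ monitors }l\text{ and }(\hs_j(l),l)>(\hs(j),j)\}\bigr|$\;
    }
    \Return{$X=\{j\in[n]:\rho(j)\leq\tau\}$, where $\tau=\frac{k}{d}\bigl(1-\frac{2}{d}\bigr)$}
    \caption{$\Monitor_{k,d}(A)$}\label{alg:monitor}
\end{algorithm}

The \emph{modified score} $\hs(l)$ omits the smallest of the $d$ rounded class totals, whereas $\hs_j(l)$ omits the total of the class containing $j$.
Together with Lemma~\ref{lem:rounding}\ref{it:accuracy}, this gives
\begin{equation}\label{eq:modified}
    (1-1/d)^2\sigma(l)\leq\hs(l)\leq\sigma(l)
    \qquad\text{and}\qquad
    \hs_j(l)\leq\hs(l)\quad\text{for all } j\neq l.
\end{equation}
We first show that monitoring yields a representative sample.

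\begin{lemma}\label{lem:sample}
Let $A\in\calA_n$ and $V,F\subseteq[n]$ with $|V|,|F|\leq k$.
\begin{enumerate}[label=(\roman*)]
    \item The number of pairs $(l,j)\in V\times F$ such that $j$ monitors $l$ is at most\label{it:upper}
    \[
        \frac{|V||F|}{d}\Bigl(1+\frac1d\Bigr)+\frac{k^2}{d^4}.
    \]
    \item If $V\cap F=\emptyset$, the number of pairs $(l,j)\in V\times F$ such that $j$ monitors $l$ and $\hs_j(l)=\hs(l)$ is at least\label{it:lower}
    \[
        \frac{|V||F|}{d}\Bigl(1-\frac{1}{d^2}\Bigr)-\frac{k^2}{d^4}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\in V$, collect the exceptions of Lemma~\ref{lem:rounding}\ref{it:consensus} over the $d$ classes of $l$.
This gives a set $E_l\subseteq C$, containing at most $r/d^2$ cells of each class, and a set $H_l$ of at most $189d^{10}$ agents.
If $j\in I^l_i\setminus H_l$ and $\pi_l(j)\notin E_l$, then $\psi^l_{i,j}=\psi^l_i$, so $j$ monitors $l$ if and only if $i=i(l)$.
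Define
\[
    B_l^+=\bigl(\{i(l)\}\times[r]\bigr)\cup E_l
    \qquad\text{and}\qquad
    B_l^-=\bigl(\{i(l)\}\times[r]\bigr)\setminus E_l.
\]
Then $|B_l^+|/|C|\leq(1+1/d)/d$ and $|B_l^-|/|C|\geq(1-1/d^2)/d$.

Consider an agent $j\notin H_l\cup\{l\}$.
If $j$ monitors $l$, then $\pi_l(j)\in B_l^+$.
If $\pi_l(j)\in B_l^-$, then $j$ monitors $l$ and $\hs_j(l)=\hs(l)$.
Applying Lemma~\ref{lem:partitions} to the sets $B_l^+$ and to the sets $B_l^-$ thus proves both claims with the error term $\Delta+189d^{10}k$ in place of $k^2/d^4$.

The hypothesis on $k$ implies $k\geq 4d^8(\ln(n+1)+9d^5)$, which gives $\Delta\leq k^2/(2d^4)$.
It also implies $k\geq 378d^{14}$, which gives $189d^{10}k\leq k^2/(2d^4)$.
\end{proof}

In the next two proofs, we rank the agents in decreasing order of $(\hs(l),l)$ and let $V_t$ be the set of the first $t$ agents.

\begin{lemma}\label{lem:feasible}
$\Monitor_{k,d}$ is impartial and selects at most $k$ agents.
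\end{lemma}

\begin{proof}
The value $\hs(j)$ depends only on column $j$, to which agent $j$ does not contribute.
For $l\neq j$ with $j\in I^l_i$, neither $\psi^l_{i,j}$ nor any $\psi^l_{i'}$ with $i'\neq i$ depends on row $j$.
Hence $\rho(j)$ is determined by $A_{-j}$, and the mechanism is impartial.

Let $x=\lceil k/d\rceil$ and $t=k+1-x$, so that $k(1-1/d)\leq t\leq k$.
If more than $k$ agents are selected, there is a set $F$ of $x$ selected agents outside $V_t$.
Every $l\in V_t$ is ranked above every $j\in F$, so each pair counted in Lemma~\ref{lem:sample}\ref{it:lower} for $V_t$ and $F$ contributes one to $\sum_{j\in F}\rho(j)$.
It follows that
\[
    \tau\geq\frac1x\sum_{j\in F}\rho(j)
    \geq\frac{t}{d}\Bigl(1-\frac1{d^2}\Bigr)-\frac{k^2}{d^4x}
    \geq\frac{k}{d}\Bigl(1-\frac1d-\frac{2}{d^2}\Bigr)
    >\tau,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:guarantee}
$\Monitor_{k,d}$ is $(1-8/d)$-optimal.
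\end{lemma}

\begin{proof}
By the last inequality in~\eqref{eq:modified}, every agent counted by $\rho(j)$ is ranked above $j$.
In particular, the first $\lfloor\tau\rfloor+1\leq k$ agents are selected.
Writing $Z=\tp_k(\hs)$, we conclude that every agent $j$ that is not selected satisfies $\hs(j)\leq Z/\tau$.

Let $t=\lfloor k(1-4/d)\rfloor$ and $F=V_t\setminus X$.
For $j\in F$, we have $\rho(j)>\tau$, and all agents counted by $\rho(j)$ lie in $V_t$.
Lemma~\ref{lem:sample}\ref{it:upper} yields
\[
    |F|\,\frac{k}{d}\Bigl(1-\frac2d\Bigr)
    \leq\sum_{j\in F}\rho(j)
    \leq|F|\,\frac{t}{d}\Bigl(1+\frac1d\Bigr)+\frac{k^2}{d^4}
    \leq|F|\,\frac{k}{d}\Bigl(1-\frac3d\Bigr)+\frac{k^2}{d^4}.
\]
Hence $|F|\leq k/d^2$ and $\hs(F)\leq kZ/(d^2\tau)=Z/(d-2)$.
Using~\eqref{eq:top} and~\eqref{eq:modified}, we obtain
\[
    \sigma(X)\geq\hs(V_t)-\hs(F)
    \geq\Bigl(1-\frac4d-\frac1k-\frac1{d-2}\Bigr)Z
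    \geq\Bigl(1-\frac6d\Bigr)Z,
\]
where the last step uses $d\geq 9$ and $k\geq 400d$.
Finally, \eqref{eq:modified} gives $Z\geq(1-2/d)\tp_k(\sigma)$, and $(1-6/d)(1-2/d)\geq 1-8/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\leq 8$, the mechanism that selects nobody satisfies the first claim.
For $d\geq 9$, the claim follows from Lemmas~\ref{lem:feasible} and~\ref{lem:guarantee}.
For the second claim, take
\[
    d=\Bigl\lfloor\min\Bigl\{\bigl(\tfrac{k}{800\ln n}\bigr)^{1/8},\ \bigl(\tfrac{k}{800}\bigr)^{1/14}\Bigr\}\Bigr\rfloor.
\]
If $d\geq1$, it satisfies the hypothesis of the first claim.
If $d=0$, the asserted bound is vacuous for a sufficiently large implicit constant.
\end{proof}

\section{Selection from Arbitrarily Many Agents}\label{sec:arbitrary}

This section gives a guarantee that does not depend on $n$.

\begin{theorem}\label{thm:arbitrary}
Let $n,k\in\N$ with $3\leq k<n$.
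Then there is an impartial $(n,k)$-selection mechanism that is $\alpha$-optimal with
\[
    \alpha=\max\bigl\{\tfrac1{26},\ \tfrac12-3k^{-1/4}\bigr\}.
\]
\end{theorem}

As in~\cite{bjelde}, we write $\sigma=L+R$, where
\[
    L(j)=\sum_{i<j}A_{ij}
    \qquad\text{and}\qquad
    R(j)=\sum_{i>j}A_{ij}
\]
are the scores from the left and from the right.
We spend half of the budget on each.
The benefit is that the votes of $j$ do not affect $L(l)$ for any $l\leq j$.
They do affect later agents, however, and if many scores are nearly tied, then many agents could each move to the top by withdrawing their votes.
We prevent this by moving the agents to distinct positions on a logarithmic scale.
Overtaking many competitors then requires a substantial share of their votes, and only few agents can hold such a share.

Fix $q>1$ and $m\in[k]$.
The \emph{level} of agent $j$ is $u(j)=\lfloor\log_q L(j)\rfloor$, with $u(j)=-\infty$ if $L(j)=0$.
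The agents of finite level \emph{park} in increasing order of their index: agent $j$ takes as its \emph{slot} $s(j)$ the largest integer that is at most $u(j)$ and has not been taken yet.
For $p\in\Z$, let $N_A(p)$ be the number of agents with slot at least $p$ in instance $A$, and let $U_A(p)$ be the number of agents with level at least $p$.
Algorithm~\ref{alg:park} selects an agent if it holds one of the $m$ highest slots once its own votes are removed.

\begin{algorithm}[t]
    \SetAlgoNoLine
    \KwIn{weight matrix $A\in\calA_n$}
    \KwOut{set $X\subseteq[n]$}
    initialize $X\leftarrow\emptyset$\;
    \For{$j\in[n]$ with $L(j)>0$}{
        run the parking process on $A_{-j}$\;
        add $j$ to $X$ if at most $m-1$ agents have a higher slot than $j$\;
    }
    \Return{$X$}
    \caption{$\Park_{m,q}(A)$}\label{alg:park}
\end{algorithm}

This rule is impartial by definition.
Moreover, $j$ takes the same slot in $A$ and in $A_{-j}$, because the agents up to $j$ have the same levels in both.
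Thus, an agent $j$ with $L(j)>0$ is selected if and only if $N_{A_{-j}}(s(j)+1)\leq m-1$.
The analysis rests on the following standard identity.

\begin{lemma}\label{lem:parking}
For all $A\in\calA_n$ and $p\in\Z$, we have $N_A(p)=\min_{z\in\Z,\,z\geq0}\bigl(z+U_A(p+z)\bigr)$.
\end{lemma}

\begin{proof}
At most $z$ agents occupy the slots $p,\ldots,p+z-1$, and every agent with slot at least $p+z$ has level at least $p+z$.
Hence $N_A(p)\leq z+U_A(p+z)$ for all $z\geq 0$.
Now let $p+z$ be the smallest slot at or above $p$ that is never taken.
Then the slots $p,\ldots,p+z-1$ are all occupied, and every agent of level at least $p+z$ parks above $p+z$.
Equality therefore holds for this $z$.
\end{proof}

\begin{lemma}\label{lem:park}
Let $a,t\in\N$ satisfy
\begin{equation}\label{eq:condition}
    a\sum_{y=1}^{t}(1-q^{-y})\geq m+a-1.
\end{equation}
Then, for every $A\in\calA_n$, the set $X=\Park_{m,q}(A)$ satisfies
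\[
    L(X)\geq q^{-m}\tp_m(L)
    \qquad\text{and}\qquad
    |X|\leq m+a+t-1.
\]
\end{lemma}

\begin{proof}
Let $j_1,j_2,\ldots$ be the agents that park in $A$, in decreasing order of their slots.
Removing a row cannot raise any level, so Lemma~\ref{lem:parking} gives $N_{A_{-j}}(p)\leq N_A(p)$ for all $j$ and $p$.
Hence $j_i\in X$ whenever $i\leq m$ and $j_i$ exists.

Let $i\leq m$, and suppose that the $i$-th largest value $\lambda_i$ of $L$ is positive.
Put $p=\lfloor\log_q\lambda_i\rfloor-i+1$.
For $z<i$ we have $U_A(p+z)\geq i$, so Lemma~\ref{lem:parking} gives $N_A(p)\geq i$.
Thus $j_i$ exists and $L(j_i)\geq q^{p}\geq q^{-i}\lambda_i$.
Summing over $i$ proves the first claim.

For the second claim, suppose that $|X|\geq m+a+t$, and let $P=\{j_1,\ldots,j_{m+a-1}\}$.
Fix $y\in[t]$, and let $j$ be the agent with the $(m+a+y)$-th highest slot among the agents in $X$.
Since slots are distinct integers,
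\begin{equation}\label{eq:slots}
    s(j_i)\geq s(j)+m+a+y-i\qquad\text{for all } i\leq m+a-1.
\end{equation}
As $j$ is selected, Lemma~\ref{lem:parking} provides an integer $z\geq0$ such that $p=s(j)+1+z$ satisfies
\[
    U_{A_{-j}}(p)\leq m-1-z.
\]
By~\eqref{eq:slots}, the first $m+a-1-z$ agents of $P$ have slot, and hence level, at least $p+y$ in $A$.
At least $a$ of them must therefore have level below $p$ in $A_{-j}$.
Each such agent $l$ satisfies $l>j$, $L(l)\geq q^{p+y}$, and $L(l)-A_{jl}<q^p$.
Consequently,
\[
    \sum_{l\in P,\ l>j}\frac{A_{jl}}{L(l)}>a(1-q^{-y}).
\]
Different values of $y$ yield different agents $j$.
Summing over $y\in[t]$, we obtain
\[
    m+a-1=\sum_{l\in P}\sum_{j<l}\frac{A_{jl}}{L(l)}>a\sum_{y=1}^t(1-q^{-y}),
\]
contrary to~\eqref{eq:condition}.
\end{proof}

For the smallest values of $k$, we adapt the permutation mechanism~\cite{bjelde,fischer} to weighted votes.

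\begin{lemma}\label{lem:three}
There is an impartial mechanism that selects at most three agents, one of which has score at least $\frac14\max_{j}\sigma(j)$.
\end{lemma}

\begin{proof}
The \emph{forward scan} starts with agent $1$ as the leader.
For $l=2,\ldots,n$, agent $l$ replaces the current leader $c$ if
\begin{equation}\label{eq:takeover}
    \max\{L(l)-A_{cl},\,A_{cl}\}>L(c).
\end{equation}
Let $c^{\to}(A)$ be the final leader.
Define $c^{\gets}(A)$ in the same way, with the order reversed and $R$ in place of $L$.
We select $j$ if $j=c^{\to}(A_{-j})$ and no entry of $A_{-j}$ exceeds $L(j)$, or if $j=c^{\gets}(A_{-j})$ and no entry of $A_{-j}$ exceeds $R(j)$.
This rule depends only on $A_{-j}$ and is thus impartial.

The forward scans on $A$ and $A_{-j}$ agree until $j$ has been processed.
Suppose that $j$ is the leader at that point.
It is the final leader in $A_{-j}$ if and only if $L(l)-A_{jl}\leq L(j)$ for all $l>j$.
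It is the final leader in $A$ if and only if, in addition, $A_{jl}\leq L(j)$ for all $l>j$.
The backward scan behaves symmetrically.
Hence, a selected agent other than $c^{\to}(A)$ and $c^{\gets}(A)$ casts a vote that is strictly heavier than every vote cast by another agent.
At most one agent has this property, so at most three agents are selected.

By symmetry, we may assume that $M\coloneqq L(c^{\to}(A))\geq R(c^{\gets}(A))$.
The left-hand side of~\eqref{eq:takeover} is at most $L(l)$, so the left score of the leader never decreases, and the left-hand side is at most $M$ in every step.
This implies $L(l)\leq 2M$ for all $l$, and $A_{il}\leq M$ for all $i<l$.
The backward scan likewise gives $R(l)\leq 2M$ for all $l$, and $A_{il}\leq M$ for all $i>l$.
Thus no score exceeds $4M$ and no entry of $A$ exceeds $M$.
By the previous paragraph, $j=c^{\to}(A)$ is also the final leader in $A_{-j}$.
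It is therefore selected, and its score is at least $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Let $m,q,a,t$ satisfy~\eqref{eq:condition} and $2(m+a+t-1)\leq k$.
Let $X^{\to}$ be the output of $\Park_{m,q}$, and let $X^{\gets}$ be its output when the order of the agents is reversed.
Selecting $X^{\to}\cup X^{\gets}$ is impartial, and by Lemma~\ref{lem:park} this set has at most $k$ elements.
By the same lemma and~\eqref{eq:top},
\[
    \sigma(X^{\to}\cup X^{\gets})
    \geq L(X^{\to})+R(X^{\gets})
    \geq q^{-m}\,\frac{m}{k}\bigl(\tp_k(L)+\tp_k(R)\bigr)
    \geq q^{-m}\,\frac{m}{k}\tp_k(\sigma).
\]
It remains to choose the parameters.

We first establish the bound $1/26$.
For $k\in\{3,4,5\}$, Lemma~\ref{lem:three} gives the guarantee $1/(4k)\geq1/20$.
For $k\geq6$, take $m=a=\lfloor(k+2)/8\rfloor$, $t=2m$, and $q=2^{1/m}$.
Then $2(m+a+t-1)=8m-2\leq k$.
The $m+1$ terms with $y\geq m$ in~\eqref{eq:condition} are each at least $1/2$, and $m(m+1)/2\geq 2m-1$ for all $m\in\N$, so~\eqref{eq:condition} holds.
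Since $k\leq 8m+5$, the guarantee is $m/(2k)\geq m/(16m+10)\geq1/26$.

For the second bound, let $\kappa=k^{-1/4}$.
We may assume that $\kappa<1/6$, as the bound is otherwise not positive.
Take
\[
    \delta=2\kappa/k,\qquad
    q=\exp(\delta),\qquad
    a=t=\lceil\kappa k\rceil,\qquad
    m=\lfloor k/2\rfloor+1-2a.
\]
Then $m+a+t-1=\lfloor k/2\rfloor$.
Since $\kappa k\geq3$, we also have
\[
    m\geq k/2-2\kappa k-3/2\geq k(1-5\kappa)/2>0.
\]
For $y\in[t]$, we have $\delta y\leq4\kappa^2\leq1$ and thus $1-q^{-y}\geq\delta y/2$.
The left-hand side of~\eqref{eq:condition} is therefore at least $\delta a^3/4\geq\kappa^4k^2/2=k/2\geq m+a-1$, as required.
Finally, $q^{-m}\geq1-\delta m\geq1-\kappa$, so the guarantee is at least $(1-\kappa)(1-5\kappa)/2\geq1/2-3\kappa$.
\end{proof}

\section{Discussion}

Deterministic impartial mechanisms that must fill all $k$ positions have no positive guarantee~\cite{alon}.
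Theorem~\ref{thm:main} shows that they can be almost optimal as soon as positions may stay empty and $k$ is large compared to $\log n$.
This holds for arbitrary weights and any number of votes per agent.
The proof of Lemma~\ref{lem:guarantee} also shows that only an $O(1/d)$ fraction of the positions stays empty.

The main remaining question is whether the dependence on $n$ is necessary.
In the worst case over $n$, we only know that the optimal guarantee lies between $1/2-o(1)$ and $(k-1)/k$ as $k\to\infty$.
Better partition systems cannot resolve this question.
For a fixed number of cells, the bipartite Ramsey theorem shows that every system is constant on some set $V\times F$ with $|V|=|F|=\Omega(\log n)$, so the sampling argument breaks down for $k=o(\log n)$.
At the other end of the range, no positive guarantee is possible for $k=1$, and Theorem~\ref{thm:arbitrary} gives a constant for all $k\geq3$.
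Whether a constant is attainable for $k=2$ with weighted votes remains open.

Finally, the constants in Theorem~\ref{thm:main} are far too large for practical use, and its partition system is not explicit.
Faster rates of convergence and explicit constructions would both be of interest, as would an extension to the impartial assignment problem of~\cite{cgs}.

\end{document}
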